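\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\AdS}{\mathrm{AdS}^{3}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}

\title{Gram Matrices of Generalized Poincar\'e Series\\ for Anti-de Sitter 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a discrete group of isometries of the anti-de Sitter space $\AdS$ whose action is properly discontinuous. Kannaka proved that, for finitely generated $\Gamma$, the multiplicity of the $L^{2}$-eigenvalue $4m(m-1)$ of the Laplacian on $\Gamma\backslash\AdS$ tends to infinity with $m$. We give a short, self-contained proof, valid for every $\Gamma$: the Gram matrix of the Poincar\'e series of suitable translates of one eigenfunction tends to the identity. The same matrix shows that the multiplicity is infinite once $m$ exceeds an absolute constant. In particular, so is the multiplicity of the corresponding stable eigenvalue of any compact anti-de Sitter $3$-manifold.
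\end{abstract}

\section{Introduction}

The Laplacian $\square_{M}=\operatorname{div}\circ\operatorname{grad}$ of a Lorentzian manifold $M$ is a hyperbolic operator. For $\lambda\in\mathbb{C}$, let $L^{2}_{\lambda}(M)$ be the space of square-integrable weak solutions of $\square_{M}f=\lambda f$, and put
\[
\cN_{M}(\lambda):=\dim_{\mathbb{C}}L^{2}_{\lambda}(M)\in\mathbb{N}\cup\{\infty\}.
\]
Elliptic theory says nothing about these multiplicities, which can be infinite even for compact~$M$.

We consider quotients of the three-dimensional anti-de Sitter space
\[
X=\AdS=\mathrm{SO}_{0}(2,2)/(\{\pm1\}\times\mathrm{SO}_{0}(2,1)).
\]
The identity component of its isometry group is $G:=\mathrm{SO}_{0}(2,2)/\{\pm1\}$. A \emph{discontinuous group} for $X$ is a discrete subgroup $\Gamma\subset G$ whose action is properly discontinuous and free. Freeness plays no role below. Without it $\Gamma\backslash X$ is an orbifold, and eigenfunctions on it are understood as $\Gamma$-invariant eigenfunctions on $X$. Set
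\[
\lambda_{m}:=4m(m-1)\qquad(m\in\mathbb{N}).
\]
Kassel--Kobayashi~\cite{KaKob16} introduced generalized Poincar\'e series and used them to show that $\lambda_{m}$ is an $L^{2}$-eigenvalue on $\Gamma\backslash X$ for large $m$, provided that $\Gamma$ satisfies a strong form of properness called \emph{sharpness}. Kannaka~\cite[Theorems~1.1 and~3.1]{Kan21} proved the following theorem for finitely generated $\Gamma$, and more generally for $\Gamma$ whose orbits grow at most exponentially. We prove it with neither assumption.

\begin{Theorem}\label{thm1}
For every discrete subgroup $\Gamma\subset G$ acting properly discontinuously on $\AdS$,
\[
\lim_{m\to\infty}\cN_{\Gamma\backslash\AdS}(\lambda_{m})=\infty.
\]
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}\itemsep=0pt
\item[(1)]
The proof in~\cite{Kan21} takes the convergence of the series from the orbit counting of~\cite{KaKob16}, and hence from the theorem of Kassel~\cite{Ka09} and Gu\'eritaud--Kassel~\cite{GuKa17} that finitely generated discontinuous groups are sharp. Linear independence is then obtained by evaluating series of different $K$-types at specially chosen points, using a tail estimate and a combinatorial lemma on signs. We work with inner products instead of values. An average over a circle (Lemma~\ref{lem:compare}) replaces sharpness and counting, and dominated convergence gives the independence. Nothing about $\Gamma$ is used beyond the definition of proper discontinuity.
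\item[(2)]
Orbits of an infinitely generated $\Gamma$ can grow arbitrarily fast~\cite{Kan19}. This does no harm here, because our series need only converge almost everywhere and in $L^{2}$. Theorem~\ref{thm1} thus answers the question, raised in~\cite{Kan19} and settled there for certain examples, whether non-sharp quotients have $L^{2}$-eigenvalues.
\item[(3)]
Several ingredients are known. The eigenfunction we average is that of~\cite[Section~9]{KaKob16}, and Lemma~\ref{lem:inner} is a case of the orthogonality relations for the discrete series~\cite{Ba47}. Computing inner products of Poincar\'e series by unfolding goes back to Petersson; see~\cite{Zu25} for quotients of a group by left translations. Kowalski--Saha--Tsimerman~\cite{KST11} used dominated convergence in the weight to obtain asymptotic orthogonality for classical Poincar\'e series. The use of sparse sets in Section~\ref{sec:infinite} is familiar from interpolation in Bergman spaces~\cite{Ro82}. We have not found Lemma~\ref{lem:compare} in the literature.
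\end{enumerate}
\end{Remark}

We turn to deformations. Let $X_{n}$ be the $n$-fold covering of $X$. By Kulkarni--Raymond~\cite[Theorem~7.2]{KuRa85} and Klingler~\cite{Kl96}, a compact anti-de Sitter $3$-manifold can be written as $M=\Gamma\backslash X_{n}$ with $\Gamma\subset\Isom(X_{n})$ and $n$ finite; take $n$ minimal. Let $\mathcal{U}_{\Gamma}$ consist of those neighborhoods of the inclusion in $\operatorname{Hom}(\Gamma,\Isom(X_{n}))$ all of whose elements are injective and have an image acting properly discontinuously on $X_{n}$. Such neighborhoods exist~\cite{Kl96,Kob98}.

\begin{Definition}[{\cite[Definition~1.3]{Kan21}}]
The multiplicity of $\lambda$ as a \emph{stable} $L^{2}$-eigenvalue of $M$ is
\[
\widetilde{\cN}_{M}(\lambda):=\sup_{W\in\mathcal{U}_{\Gamma}}\ \min_{\rho\in W}\ \cN_{\rho(\Gamma)\backslash X_{n}}(\lambda).
\]
\end{Definition}

Kannaka~\cite[Theorem~1.4]{Kan21} showed that $\widetilde{\cN}_{M}(\lambda_{m})\to\infty$, and left open whether these numbers are finite. Infinite multiplicity of $\lambda_{m}$ is known for torsion-free \emph{standard} groups, that is, those contained in a reductive subgroup acting properly. This is due to Kassel--Kobayashi (see~\cite[Remark~1.2]{Kan21}); see also Mehdi--Olbrich~\cite{MO26} for compact standard quotients. Our method gives it in general.

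\begin{Theorem}\label{thm2}
There is an absolute constant $m_{0}$ with the following property. If $1\leq n<\infty$ and $\Gamma$ is a discrete subgroup of $\Isom(X_{n})$ acting properly discontinuously on $X_{n}$, then
\[
\cN_{\Gamma\backslash X_{n}}(\lambda_{m})=\infty\qquad\text{for all } m\geq m_{0}.
\]
In particular, $\widetilde{\cN}_{M}(\lambda_{m})=\infty$ for every compact anti-de Sitter $3$-manifold $M$ and all $m\geq m_{0}$.
\end{Theorem}

The second assertion follows by applying the first to each $\rho(\Gamma)$, so no estimate on deformations is needed.

Section~\ref{sec:prelim} introduces a family of eigenfunctions on $X$ and computes their inner products. Section~\ref{sec:proof} proves Theorem~\ref{thm1}. Section~\ref{sec:infinite} proves Theorem~\ref{thm2}, quoting one outside result, the Kazhdan--Margulis theorem for Fuchsian groups.

\section{Preliminaries about the anti-de Sitter space}\label{sec:prelim}

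\subsection{The group model}

Let $Q=|z_{1}|^{2}-|z_{2}|^{2}$ on $\mathbb{C}^{2}=\mathbb{R}^{2,2}$. Then $X=\{Q=1\}/\{\pm1\}$, with the metric induced by $-Q$. We identify $X$ with the group $\mathrm{PSU}(1,1)$ by
\[
x=\pm\begin{pmatrix} z_{1}&z_{2}\\ \overline{z_{2}}&\overline{z_{1}}\end{pmatrix},
\]
so that $Q$ is the determinant. Then $G=X\times X$, and $g=(g_{1},g_{2})$ acts by $x\mapsto g_{1}xg_{2}^{-1}$. In particular, the volume $dx$ is invariant under left and right translations. For a function $h$ on $X$ we write
\[
(gh)(x):=h(g_{1}^{-1}xg_{2}).
\]

The group $X$ acts on the Poincar\'e disc $(\D,d)$. The stabilizer of $0$ is the circle $K$ of elements $k_{\theta}=\pm\operatorname{diag}(e^{i\theta},e^{-i\theta})$, with Haar probability measure $dk$. Put $\|x\|:=d(0,x0)$. Then
\[
\|x^{-1}\|=\|x\|,\qquad \|xy\|\leq\|x\|+\|y\|,\qquad |z_{1}|=\cosh(\|x\|/2),
\]
and the level sets of $\|\cdot\|$ are the double cosets $KxK$. A hyperbolic circle of radius $t$ has length $2\pi\sinh t$, so the function
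\[
f(x):=e^{-2\|x\|}
\]
is integrable on $X$.

\subsection{Eigenfunctions indexed by the bidisc}

From now on $m\geq4$ is an integer. Let
\[
\psi(x):=z_{1}^{-2m}.
\]
On $\{Q>0\}$, the function $z_{1}^{-2m}$ is holomorphic in $z_{1}$ and independent of $z_{2}$, so it is killed by the flat Laplacian of $\mathbb{R}^{2,2}$. It is homogeneous of degree $s=-2m$. Separating the radial variable gives $\square_{X}\psi=s(s+2)\psi=\lambda_{m}\psi$. Moreover,
\begin{equation}\label{eq:size}
|\psi(x)|=\cosh^{-2m}(\|x\|/2)\leq4^{m}f(x)^{2}\leq4^{m}f(x),
\end{equation}
and $\psi(kx)=\psi(xk)=\psi(k)\psi(x)$ for $k\in K$, with $|\psi(k)|=1$.

The group $G$ acts transitively on $Y:=\D\times\D$, and $K\times K$ is the stabilizer of $(0,0)$. For each $p\in Y$, choose $g\in G$ sending $(0,0)$ to $p$ and set
\[
\varphi_{p}:=g\psi/\|\psi\|_{L^{2}}\in L^{2}_{\lambda_{m}}(X).
\]
Another choice of $g$ multiplies $\varphi_{p}$ by a constant of modulus one. Hence, for $\gamma\in G$, the functions $\gamma\varphi_{p}$ and $\varphi_{\gamma p}$ agree up to such a constant. For $p=(u,v)$ and $q=(u',v')$ define
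\[
\kappa(p,q):=\cosh^{-2}\big(d(u,u')/2\big)\,\cosh^{-2}\big(d(v,v')/2\big).
\]
This does not depend on $m$, and $\kappa(p,q)<1$ unless $p=q$.

\begin{Lemma}\label{lem:inner}
For all $p,q\in Y$, we have $|\langle\varphi_{p},\varphi_{q}\rangle_{L^{2}(X)}|=\kappa(p,q)^{m}$.
\end{Lemma}

\begin{proof}
Matrix multiplication gives
\begin{equation}\label{eq:series}
\psi(xk_{\theta}y)\,\overline{\psi(k_{\theta})}
=\Big(z_{1}(x)z_{1}(y)+z_{2}(x)\overline{z_{2}(y)}\,e^{-2i\theta}\Big)^{-2m}.
\end{equation}
Since $|z_{2}|<|z_{1}|$, this is a power series in $e^{-2i\theta}$. Its mean is its constant term $\psi(x)\psi(y)$. In the integral below, replace $x$ by $xk$ and average over $K$, then do the same with $kx$:
\[
\int_{X}\psi(axb)\overline{\psi(x)}\,dx
=\psi(b)\int_{X}\psi(ax)\overline{\psi(x)}\,dx
=\psi(a)\psi(b)\,\|\psi\|_{L^{2}}^{2}\qquad(a,b\in X).
\]
By \eqref{eq:size}, this is the assertion for $q=(0,0)$. The general case follows by $G$-invariance.
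\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

Let $\Gamma\subset G$ act properly discontinuously on $X$. The generalized Poincar\'e series of a function $h$ is $h^{\Gamma}:=\sum_{\gamma\in\Gamma}\gamma h$. The measure on $\Gamma\backslash X$ satisfies the unfolding formula
\[
\int_{\Gamma\backslash X}h^{\Gamma}F=\int_{X}hF
\]
for $\Gamma$-invariant $F$, whenever $h,F\geq0$ or $hF$ is integrable.

\begin{Proposition}\label{prop:gram}
For $m\geq4$ and $p\in Y$, the function $|\varphi_{p}|^{\Gamma}$ is square-integrable on $\Gamma\backslash X$. Moreover $\varphi_{p}^{\Gamma}\in L^{2}_{\lambda_{m}}(\Gamma\backslash X)$, and for all $p,q\in Y$,
\begin{equation}\label{eq:gram}
\langle\varphi_{p}^{\Gamma},\varphi_{q}^{\Gamma}\rangle_{L^{2}(\Gamma\backslash X)}
=\sum_{\gamma\in\Gamma}\langle\gamma\varphi_{p},\varphi_{q}\rangle_{L^{2}(X)},
\end{equation}
where the sum converges absolutely.
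\end{Proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $N\in\mathbb{N}$. The group $\Gamma$ is countable, and each nontrivial element fixes only a null set in $Y$. So there are points $p_{1},\dots,p_{N}\in Y$ with trivial stabilizers and distinct $\Gamma$-orbits. By \eqref{eq:gram} and Lemma~\ref{lem:inner},
\begin{equation}\label{eq:offdiag}
\big|\langle\varphi_{p_{i}}^{\Gamma},\varphi_{p_{j}}^{\Gamma}\rangle-\delta_{ij}\big|
\leq\sum_{q\in\Gamma p_{i}\setminus\{p_{j}\}}\kappa(q,p_{j})^{m}.
\end{equation}
The right-hand side is finite for $m=4$, by the absolute convergence in \eqref{eq:gram}, and each term decreases to $0$ as $m\to\infty$. By dominated convergence, the Gram matrix of $\varphi_{p_{1}}^{\Gamma},\dots,\varphi_{p_{N}}^{\Gamma}$ tends to the identity. Thus $\cN_{\Gamma\backslash X}(\lambda_{m})\geq N$ for all large $m$.
\end{proof}

Proper discontinuity controls only the translates of a compact set. The next lemma reduces Proposition~\ref{prop:gram} to the compact set $B:=\{x\in X\mid\|x\|\leq1\}$.

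\begin{Lemma}\label{lem:compare}
There is a constant $C$ such that, for every $g\in G$,
\[
\int_{X}f^{2}\cdot gf\leq C\int_{B}gf.
\]
\end{Lemma}

\begin{proof}
Put $A(y):=\int_{K}f(ykg_{2})\,dk$. This function is left and right $K$-invariant, so it depends only on $\|y\|$. The triangle inequality gives $A(y)\leq e^{2\|y'y^{-1}\|}A(y')$. Without changing their norms, we may take $y$ and $y'$ to be translations in the same direction along one diameter of $\D$. Hence
\[
A(y)\leq e^{2\left|\,\|y\|-\|y'\|\,\right|}A(y')\qquad\text{for all } y,y'\in X.
\]
The norms of $g_{1}^{-1}x$ and $g_{1}^{-1}$ differ by at most $\|x\|$. With $a:=A(g_{1}^{-1})$, we obtain
\[
a\,f(x)\leq A(g_{1}^{-1}x)\leq a\,f(x)^{-1}.
\]
The middle term is $\int_{K}(gf)(xk)\,dk$. Since $f$, $B$ and $dx$ are right $K$-invariant,
\[
\int_{X}f^{2}\cdot gf=\int_{X}f(x)^{2}A(g_{1}^{-1}x)\,dx\leq a\int_{X}f,
\qquad
\int_{B}gf=\int_{B}A(g_{1}^{-1}x)\,dx\geq a\int_{B}f.
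\]
Take $C=\int_{X}f\big/\int_{B}f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gram}]
For the first assertion we may conjugate $\Gamma$ and assume $p=(0,0)$. No point lies in more than $L:=\#\{\gamma\in\Gamma\mid\gamma B\cap B\neq\varnothing\}<\infty$ of the sets $\gamma^{-1}B$. By unfolding, \eqref{eq:size} and Lemma~\ref{lem:compare},
\[
\int_{\Gamma\backslash X}\big(|\psi|^{\Gamma}\big)^{2}
=\sum_{\gamma\in\Gamma}\int_{X}|\psi|\,|\gamma\psi|
\leq16^{m}C\sum_{\gamma\in\Gamma}\int_{\gamma^{-1}B}f
\leq16^{m}CL\int_{X}f<\infty.
\]

Now let $p$ be arbitrary. The series $\varphi_{p}^{\Gamma}$ is dominated by $|\varphi_{p}|^{\Gamma}$, so it converges almost everywhere and in $L^{1}_{\mathrm{loc}}(X)$, and its sum lies in $L^{2}(\Gamma\backslash X)$. Applying $\square_{X}$ termwise in the sense of distributions shows that $\varphi_{p}^{\Gamma}\in L^{2}_{\lambda_{m}}(\Gamma\backslash X)$. Finally,
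\[
\sum_{\gamma\in\Gamma}\int_{X}|\gamma\varphi_{p}|\,|\varphi_{q}|
=\int_{\Gamma\backslash X}|\varphi_{p}|^{\Gamma}|\varphi_{q}|^{\Gamma}<\infty
\]
by the Cauchy--Schwarz inequality. Unfolding and Fubini's theorem therefore give \eqref{eq:gram}.
\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}\label{sec:infinite}

We apply \eqref{eq:offdiag} to infinitely many points whose orbits are uniformly separated. The separation comes from the following form of the Kazhdan--Margulis theorem, in which torsion is allowed.

\begin{Fact}[{\cite[Proposition~8.14]{KaKob16}}]\label{fact:KM}
There is $r>0$ such that every discrete subgroup $\Delta$ of $\mathrm{PSU}(1,1)$ admits a point $u\in\D$ with $d(u,\delta u)\geq r$ for all $\delta\in\Delta\setminus\{1\}$.
\end{Fact}

We also need to know that one of the two factors of $\Gamma$ dominates the other. The next lemma and its proof are a special case of Kassel~\cite[Theorem~1.1]{Ka08}; we include the argument since it is short. For $g\in G$ put
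\[
\tau(g):=\|g_{1}\|-\|g_{2}\|,\qquad |g|:=\|g_{1}\|+\|g_{2}\|.
\]
Then $\tau(g^{-1})=\tau(g)$, and multiplying $g$ by $g'$ on either side changes $\tau(g)$ by at most $|g'|$.

\begin{Lemma}\label{lem:sign}
Let $\Gamma\subset G$ be infinite and act properly discontinuously on $X$. As $\gamma$ leaves every finite subset of $\Gamma$, either $\tau(\gamma)\to+\infty$ or $\tau(\gamma)\to-\infty$.
\end{Lemma}

\begin{proof}
Given $\gamma$, choose $k\in K$ so that $k\gamma_{2}^{-1}0$ and $\gamma_{1}^{-1}0$ lie on the same radius of $\D$. Then $\|\gamma_{1}k\gamma_{2}^{-1}\|=|\tau(\gamma)|$. Since $K$ is compact, proper discontinuity gives $|\tau(\gamma)|\to\infty$. It remains to see that $\tau$ has constant sign outside a finite set.

The commutator of two nontrivial rotations of $\D$ with different centers is hyperbolic. So if $\Gamma$ were a torsion group, both of its projections would fix a point of $\D$, and $\Gamma$ would be finite. Hence there is $\delta\in\Gamma$ of infinite order. The set $F:=\{\gamma\in\Gamma\mid|\tau(\gamma)|\leq|\delta|\}$ is finite, and $\tau(\gamma\delta)$ has the same sign as $\tau(\gamma)$ whenever $\gamma\notin F$. Thus $\tau(\delta^{l})=\tau(\delta^{-l})$ has constant sign for large $l$, say positive. It follows that
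\[
\tau(\gamma\delta^{l})\to+\infty\quad\text{as } l\to\pm\infty,\qquad\text{for each } \gamma\in\Gamma.
\]
If $\tau(\gamma)\leq0$, the sequence $(\gamma\delta^{l})_{l\geq0}$ must therefore meet $F$. So $\{\tau\leq0\}$ is covered by the finitely many cosets $\gamma\langle\delta\rangle$ with $\gamma\in F$, and it meets each of them in a finite set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2} for subgroups of $G$}\label{sec:connected}

Let $n=1$ and $\Gamma\subset G$. Give $Y$ the distance $d_{Y}$ equal to the maximum of the distances in the two factors. We first find points $p_{1},p_{2},\ldots\in Y$ such that
\begin{equation}\label{eq:sep}
d_{Y}(\gamma p_{i},p_{j})\geq r\qquad\text{for all } \gamma\in\Gamma \text{ and all } i,j, \text{ unless } \gamma=1 \text{ and } i=j.
\end{equation}
By Lemma~\ref{lem:sign} and the symmetry between the factors, we may assume that $\{\gamma\in\Gamma\mid\|\gamma_{1}\|\leq R\}$ is finite for every $R$. This is automatic if $\Gamma$ is finite. The first projection of $\Gamma$ then has discrete image $\Delta$ and finite kernel $\{1\}\times Z$, where $Z$ is a finite group of rotations about one point. Take $u$ as in Fact~\ref{fact:KM} for $\Delta$. The displacement of a nontrivial rotation tends to infinity with the distance from its center. We can therefore choose $v_{1},v_{2},\ldots\in\D$ successively, each far enough out that the points $\zeta v_{i}$ ($\zeta\in Z$, $i\geq1$) are at mutual distance at least $r$. Put $p_{i}:=(u,v_{i})$. Then \eqref{eq:sep} holds because of the first coordinate if $\gamma_{1}\neq1$, and because of the second if $\gamma_{1}=1$.

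Let $\Omega:=\bigcup_{i}\Gamma p_{i}$. The open balls of radius $r/2$ centered at the points of $\Omega$ are disjoint, and they all have the same volume $V$. For $q'$ in the ball about $q$ we have $\kappa(q,p)\leq e^{r}\kappa(q',p)$, because $t\mapsto\log\cosh^{2}(t/2)$ is $1$-Lipschitz. Hence
\[
\sum_{q\in\Omega}\kappa(q,p)^{2}\leq\frac{e^{2r}}{V}\int_{Y}\kappa(q',p)^{2}\,dq'=:C_{r}<\infty,
\]
where $C_{r}$ depends only on $r$. Also $\kappa(q,p_{j})\leq\cosh^{-2}(r/2)$ for $q\in\Omega\setminus\{p_{j}\}$. Summing \eqref{eq:offdiag} over $i$, we get
\[
\sum_{i}\big|\langle\varphi_{p_{i}}^{\Gamma},\varphi_{p_{j}}^{\Gamma}\rangle-\delta_{ij}\big|
\leq C_{r}\cosh^{-2(m-2)}(r/2)\qquad\text{for every } j.
\]
Choose $m_{0}\geq4$, depending only on $r$, so that the right-hand side is less than $1$ for $m\geq m_{0}$. The Gram matrix of any finitely many of the $\varphi_{p_{i}}^{\Gamma}$ is then strictly diagonally dominant, hence invertible. Thus $\cN_{\Gamma\backslash X}(\lambda_{m})=\infty$.

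\subsection{Proof of Theorem~\ref{thm2} in general}

It remains to allow the other components of the isometry group, and finite coverings. Neither changes $m_{0}$.

First let $n=1$. The four components of $\Isom(X)=\mathrm{O}(2,2)/\{\pm1\}$ are $G$, $Gc$, $G\iota$ and $Gc\iota$, where $c(x)=\overline{x}$ is entrywise conjugation and $\iota(x)=x^{-1}$. Conjugation by $c$ and by $\iota$ sends $(g_{1},g_{2})$ to $(\overline{g_{1}},\overline{g_{2}})$ and to $(g_{2},g_{1})$ respectively. So the action of $G$ on $Y$ extends isometrically by $c(u,v)=(\overline{u},\overline{v})$ and $\iota(u,v)=(v,u)$. Both $c$ and $\iota$ send $\psi$ to $\overline{\psi}$. Hence, up to a constant of modulus one, $\gamma\varphi_{p}$ equals $\varphi_{\gamma p}$ if $\gamma$ lies in the subgroup $G^{+}:=G\cup Gc\iota$, and equals $\overline{\varphi_{\gamma p}}$ otherwise.

Put $\Gamma_{0}:=\Gamma\cap G$ and $\Gamma^{+}:=\Gamma\cap G^{+}$. Proposition~\ref{prop:gram} holds for $\Gamma$, because $|\varphi_{p}|^{\Gamma}$ is a sum of at most four functions of the form $|\varphi_{q}|^{\Gamma_{0}}$. By \eqref{eq:series}, $\psi(xk_{\theta}y)\psi(k_{\theta})$ is a power series in $e^{-2i\theta}$ with no constant term. The averaging in the proof of Lemma~\ref{lem:inner} therefore gives $\langle\overline{\varphi_{p}},\varphi_{q}\rangle=0$ for all $p,q$. So only the elements of $\Gamma^{+}$ contribute to \eqref{eq:gram}, and the argument of Section~\ref{sec:connected} applies once we have \eqref{eq:sep} for $\Gamma^{+}$.

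If $\Gamma^{+}=\Gamma_{0}$, this has been done. Otherwise, take $\sigma\in\Gamma^{+}\setminus\Gamma_{0}$. Since $\sigma$ switches the factors, $\tau(\sigma\gamma\sigma^{-1})+\tau(\gamma)$ is bounded for $\gamma\in\Gamma_{0}$. By Lemma~\ref{lem:sign}, $\Gamma_{0}$ is finite, and so is $\Gamma^{+}$. For each of the finitely many such $\sigma$, the first coordinate of $\sigma(u,v_{i})$ is the image of $v_{i}$ under a fixed isometry of $\D$. In the construction of the points $p_{i}$ for $\Gamma_{0}$, take every $v_{i}$ so far out that these images are at distance at least $r$ from $u$. Then \eqref{eq:sep} holds for $\Gamma^{+}$.

Finally let $1<n<\infty$. Since $\pi_{1}(X)\cong\mathbb{Z}$, every isometry of $X$ lifts to $X_{n}$. The lifts act transitively on orthonormal frames, so they make up all of $\Isom(X_{n})$. Thus $\Gamma$ has an image $\Gamma'$ in $\Isom(X)$, which acts properly discontinuously on $X$ because the covering is finite. The map $\Gamma\backslash X_{n}\to\Gamma'\backslash X$ is a locally isometric orbifold covering of degree at most $n$. Pull-back therefore embeds $L^{2}_{\lambda_{m}}(\Gamma'\backslash X)$ into $L^{2}_{\lambda_{m}}(\Gamma\backslash X_{n})$, and Theorem~\ref{thm2} follows. \qed

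\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Ba47}
Bargmann V., Irreducible unitary representations of the Lorentz group, \textit{Ann. of Math.} \textbf{48} (1947), 568--640.

\bibitem{GuKa17}
Gu\'eritaud F., Kassel F., Maximally stretched laminations on geometrically finite hyperbolic manifolds, \textit{Geom. Topol.} \textbf{21} (2017), 693--840.

\bibitem{Kan19}
Kannaka K., Counting orbits of certain infinitely generated non-sharp discontinuous groups for the anti-de Sitter space, arXiv:1907.09303.

\bibitem{Kan21}
Kannaka K., Linear independence of generalized Poincar\'e series for anti-de Sitter 3-manifolds, \textit{SIGMA} \textbf{17} (2021), 042, 15~pages, arXiv:2005.03308.

\bibitem{Ka08}
Kassel F., Proper actions on corank-one reductive homogeneous spaces, \textit{J.~Lie Theory} \textbf{18} (2008), 961--978, arXiv:0807.3980.

\bibitem{Ka09}
Kassel F., Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques, Ph.D.~Thesis, Universit\'e Paris-Sud, 2009.

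\bibitem{KaKob16}
Kassel F., Kobayashi T., Poincar\'e series for non-Riemannian locally symmetric spaces, \textit{Adv. Math.} \textbf{287} (2016), 123--236, arXiv:1209.4075.

\bibitem{Kl96}
Klingler B., Compl\'etude des vari\'et\'es lorentziennes \`a courbure constante, \textit{Math. Ann.} \textbf{306} (1996), 353--370.

\bibitem{Kob98}
Kobayashi T., Deformation of compact Clifford--Klein forms of indefinite-Riemannian homogeneous manifolds, \textit{Math. Ann.} \textbf{310} (1998), 395--409.

\bibitem{KST11}
Kowalski E., Saha A., Tsimerman J., A note on Fourier coefficients of Poincar\'e series, \textit{Mathematika} \textbf{57} (2011), 31--40, arXiv:1008.2288.

\bibitem{KuRa85}
Kulkarni R.S., Raymond F., $3$-dimensional Lorentz space-forms and Seifert fiber spaces, \textit{J.~Differential Geom.} \textbf{21} (1985), 231--268.

\bibitem{MO26}
Mehdi S., Olbrich M., Harmonic analysis on compact standard quotients of non-Riemannian semisimple symmetric spaces, arXiv:2607.25528.

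\bibitem{Ro82}
Rochberg R., Interpolation by functions in Bergman spaces, \textit{Michigan Math.~J.} \textbf{29} (1982), 229--236.

\bibitem{Zu25}
\v{Z}unar S., Orthogonality relations for Poincar\'e series, arXiv:2501.17832.

\end{thebibliography}
\end{document}
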